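\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.54cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Ms}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Geometric BSDEs: An Elementary Proof of Well-Posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Laeven, Rosazza Gianin and Zullino reduce geometric and two-driver BSDEs to ordinary BSDEs with a nonnegative driver of growth $y|\ln y|+|z|^2/y$, for which they state existence, regularity, uniqueness and stability theorems. We give a short proof of this well-posedness result that uses nothing about BSDEs beyond the Lipschitz case. One explicit submartingale supplies the a priori bounds, a halving inequality gives existence, and one tail estimate gives both uniqueness and stability. The coefficients may be unbounded throughout. Two counterexamples show that a constant in the original hypotheses and the moment exponents in the original conclusions are incorrect. We prove the corrected statements, with optimal exponents.
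\end{abstract}

\section{Introduction}

Return risk measures evaluate positions in relative terms, so their dynamics are multiplicative. Laeven, Rosazza Gianin and Zullino \cite{LRZ} model them by geometric backward stochastic differential equations (BSDEs) and, more generally, by BSDEs with two drivers. Their theory rests on the well-posedness of
\begin{equation}\label{eq:bsde}
Y_t=X+\int_t^Tg(s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dW_s,\qquad X>0,
\end{equation}
under the logarithmic-quadratic (LN-Q) growth condition
\begin{equation}\label{eq:lnq}
0\le g(t,y,z)\le\alpha_ty+\beta_ty|\ln y|+\gamma_t|z|+\delta|z|^2/y,\qquad y>0.
\end{equation}
This result is stated in three parts: existence and regularity \cite[Theorem~5]{LRZ}, uniqueness for convex drivers \cite[Theorem~11]{LRZ}, and stability \cite[Theorem~14]{LRZ}.

The available proofs draw on a good deal of earlier theory. In \cite{LRZ}, existence comes from several changes of variables, results of \cite{B20,BEH15}, and the domination lemma of Bahlali \cite{B20}, which rests on doubly reflected quadratic BSDEs \cite{EH13}. Uniqueness and stability use a change of measure and a stochastic Bihari inequality. The closest other work is that of Wang and Jia \cite{WJ25}, who extend \cite{BT21}. They treat the singular term with unbounded coefficients and linear growth in $y$, and indicate an extension to faster growth. Their existence proof applies the domination lemma repeatedly, and they prove comparison and stability by separate arguments. For drivers without a singularity, the test function method of Fan, Hu and Tang \cite{FHT} is more direct, but it takes Kobylanski's theorem \cite{K00} and monotone stability as inputs.

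\medskip
\noindent\textbf{Main results.}
We prove all three parts (Theorems~\ref{th:ex}, \ref{th:un} and~\ref{th:st}) from Lipschitz BSDEs and textbook stochastic calculus. One integrability condition serves for all of them, and uniqueness and stability no longer need bounded coefficients. The proof has three ingredients.

The first is an explicit function $\Psi$ that turns solutions into local submartingales. Up to a logarithmic change of variables it is the test function of Briand and Hu \cite{BH06}, used as in \cite{FHT}. We make it constant in $y$ below the level $1$, so that it never meets the singularity.

The second is the halving inequality~\eqref{eq:half}. We approximate the driver as in Lepeltier and San Mart\'in \cite{LSM97}, localize as in \cite{BH06}, and apply It\^o's formula to an exponential of a difference as in \cite{K00}. Comparing three approximations at once then shows directly that the $Z$-components form a Cauchy sequence. This replaces the weak compactness argument of \cite{K00} and the semimartingale limit theory of \cite{BEK13}.

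The third is the tail estimate~\eqref{eq:tail}. It uses the $\theta$-difference of Briand and Hu \cite{BH08}, which was applied to singular drivers in \cite{LRZ,WJ25,FHT25}. We absorb the discrepancy between two drivers into the coefficient $\alpha$, so that one inequality yields both comparison and stability. We have not seen \eqref{eq:half} or~\eqref{eq:tail} elsewhere.

\medskip
\noindent\textbf{Two corrections.}
Read literally, the three theorems of \cite{LRZ} are false, as Appendix~\ref{app} shows. There are two defects.
\begin{itemize}
\item[(a)] In the integrability hypotheses for existence, $\int_0^T\alpha_t\,dt$ must be multiplied by $2\delta+1$. Otherwise there may be no positive solution. This matters only if the integral is unbounded.
\item[(b)] The conclusions give $Y$ as many moments as $X$. In fact, for constant $\beta$, a terminal value in $L^R$ guarantees for $Y_t$ the exponent $Re^{-\beta(T-t)}$ and no more. The exponents for $Z$ change accordingly.
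\end{itemize}
Corollaries~\ref{cor:ex} and~\ref{cor:un} are the three theorems with these defects repaired. Nothing else is weakened, and several side conditions are dropped.

\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:prel} fixes notation. Section~\ref{sec:main} contains the proof and the deduction of the statements in the form of \cite{LRZ}. Section~\ref{sec:two} passes to two-driver BSDEs. The counterexamples are in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prel}

Let $W$ be a $d$-dimensional Brownian motion on $[0,T]$, let $(\F_t)$ be its augmented filtration, and put $\R_+=(0,\infty)$. Martingales are taken in their continuous versions. For $r>1$, the spaces $\Hs^r$ and $\Ms^r$ consist of the predictable processes for which, respectively,
\[
\|Y\|_{\Hs^r}=\Big\|\sup_{t\le T}|Y_t|\Big\|_r,\qquad
\|Z\|_{\Ms^r}=\Big\|\Big(\int_0^T|Z_t|^2dt\Big)^{1/2}\Big\|_r
\]
is finite. An \emph{It\^o process} is a continuous adapted process with $dU=-G\,dt+V\,dW$, where $\int_0^T(|G|+|V|^2)\,dt<\infty$ a.s. A \emph{positive solution} with parameters $(X,g)$ is a pair $(Y,Z)$ such that $Y$ is an It\^o process with strictly positive paths and \eqref{eq:bsde} holds. We often omit the argument $t$.

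A process is of \emph{class (D)} if its values at stopping times are uniformly integrable. A local submartingale of class (D) is a submartingale. We also use the formulas of It\^o and Tanaka and the inequalities of Doob and Burkholder--Davis--Gundy (BDG); see \cite{RY}.

The only result on BSDEs that we quote is the following \cite{PP90,EPQ97}. If $\xi$ is a bounded $\F_T$-measurable variable and $f$ is a bounded predictable driver on $\R\times\R^d$, uniformly Lipschitz in $(y,z)$, then the BSDE with parameters $(\xi,f)$ has a unique solution in $\Hs^2\times\Ms^2$. Its first component is nondecreasing in $\xi$ and in $f$.

We record a standard estimate (compare \cite[Lemma~3.1]{BDHPS}). It shows that for a nonnegative driver the regularity of $Z$ follows from that of $Y$.

\begin{lemma}\label{lem:Z}
Let $r>1$ and $dU=-G\,dt+V\,dW$. Put $u=\|U\|_{\Hs^r}$, $v=\|V\|_{\Ms^r}$ and $w=\|\int_0^T|G|\,dt\|_r$. Then $v^2\le C_r\,u(u+w)$. If $G\ge0$, then $v+w\le C_r\,u$.
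\end{lemma}

\begin{proof}
By stopping and monotone convergence we may assume that $u,v,w$ are finite. It\^o's formula gives
\[
\int_0^T|V|^2dt\le U_T^2+2\int_0^T|UG|\,dt+2\Big|\int_0^TUV\,dW\Big|.
\]
Taking $L^{r/2}$ (quasi-)norms and using BDG and Cauchy--Schwarz, we get $v^2\le C(u^2+uw+uv)$. The first claim follows. If $G\ge0$, then $\int_0^T|G|\,dt=U_0-U_T+\int_0^TV\,dW$, so $w\le2u+Cv$. Hence $v^2\le Cu(u+v)$, which gives the second claim.
\end{proof}

\section{Main Results on LN-Q BSDEs}\label{sec:main}

\subsection{Assumptions}

Fix $\delta>0$ and nonnegative predictable processes $\alpha,\beta$ whose integrals $A_t=\int_0^t\alpha_s\,ds$ and $B_t=\int_0^t\beta_s\,ds$ are finite. We omit the term $\gamma_t|z|$ for now, since Young's inequality absorbs it into the other terms (Section~\ref{sec:orig}). Put
\[
h(t,y,z)=\alpha_ty+\beta_ty|\ln y|+\delta|z|^2/y,\qquad m=2\delta+1,\qquad\kappa_t=me^{B_t},
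\]
and define
\[
\Psi_t(y)=(y\vee1)^{\kappa_t}\exp\Big(\int_0^t\kappa_s\alpha_s\,ds\Big),\qquad y\in\R.
\]
This function is nondecreasing in $t$ and in $y$, and
\begin{equation}\label{eq:psi}
\Psi_t(y)\ge(y\vee1)^m\ge y,\qquad\Psi_t(cy)\le c^{\kappa_t}\Psi_t(y)\quad(c\ge1).
\end{equation}
We consider the following assumptions.
\begin{itemize}
\item[(G)] The driver $g$ is predictable, continuous in $(y,z)\in\R_+\times\R^d$, and $0\le g\le h$.
\item[(I)] $X>0$ is $\F_T$-measurable and $\E[c^{\kappa_T}\Psi_T(X)]<\infty$ for every $c\ge1$.
\item[(C)] The driver $g$ is convex in $(y,z)$.
\end{itemize}
If $A_T$ and $B_T$ are constants, (I) just says that $X\in L^{me^{B_T}}$. We call a positive solution \emph{tame} if $\Psi_t(Y_t)$ is of class (D).

\begin{lemma}\label{lem:sub}
Let $dU=-G\,dt+V\,dW$ with $G\le h(U,V)$ on $\{U>1\}$. Then $\Psi_t(U_t)$ is a local submartingale. In particular, under (G) every tame solution satisfies
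\begin{equation}\label{eq:apriori}
\Psi_t(Y_t)\le\E[\Psi_T(X)\mid\F_t],\qquad t\in[0,T].
\end{equation}
\end{lemma}

\begin{proof}
By Tanaka's formula, $d(U\vee1)=\one_{\{U>1\}}dU+dK$ with $K$ nondecreasing. Apply It\^o's formula to $S_t=\Psi_t(U_t\vee1)=\Psi_t(U_t)$, using $d\kappa=\beta\kappa\,dt$. Apart from a local martingale and a nonnegative multiple of $dK$, we obtain the drift $\kappa\alpha S\ge0$ on $\{U\le1\}$ and the drift
\[
\frac{\kappa S}{U}\Big(\alpha U+\beta U\ln U+\frac{\kappa-1}{2}\,\frac{|V|^2}{U}-G\Big)
\]
on $\{U>1\}$. Since $(\kappa-1)/2\ge\delta$, the bracket is at least $h(U,V)-G\ge0$.
\end{proof}

\subsection{Existence and regularity}

\begin{theorem}\label{th:ex}
Assume (G) and (I). Then \eqref{eq:bsde} has a tame solution $(Y,Z)$, and $\sup_t\E[Y_t^{\kappa_t}]<\infty$. The solution constructed below is nondecreasing in the driver. In particular $0<Y\le Y^h$, where $Y^h$ is the tame solution constructed for $(X,h)$. If $\Psi_T(X)\in L^p$ for some $p>1$, then
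\[
\E\Big[\sup_{t\le T}Y_t^{p\kappa_t}\Big]<\infty\qquad\text{and}\qquad(Y,Z)\in\Hs^{pm}\times\Ms^{pm}.
\]
\end{theorem}

\begin{proof}
\emph{Step 1: Approximation.}
For $k\ge1$ and $(y,z)\in\R\times\R^d$ let
\[
g_k(t,y,z)=k\wedge\inf_{y'>0,\;z'\in\R^d}\big\{g(t,y',z')+k|y-y'|+k|z-z'|\big\}.
\]
The infimum may be taken over rational points, so $g_k$ is predictable. It is Lipschitz, takes values in $[0,k]$ and increases with $k$. On $\R_+\times\R^d$ it converges to $g$, locally uniformly by Dini's theorem. Let $(Y^k,Z^k)\in\Hs^2\times\Ms^2$ solve the BSDE with parameters $(X\wedge k,g_k)$, and put
\[
L_t=\E[X\wedge1\mid\F_t],\qquad N_t=\E[\Psi_T(X)\mid\F_t].
\]
The martingale $L$ has strictly positive paths because $L_T>0$. By Lipschitz comparison, $L\le Y^k\le Y^{k+1}$ and $Y^k\le k(1+T)$. So $\Psi_t(Y^k_t)\le(k(1+T))^{\kappa_T}\Psi_T(X)$, which is integrable by (I). Thus $Y^k$ is tame, and \eqref{eq:apriori} gives $\Psi_t(Y^k_t)\le N_t$. The limit $Y=\sup_kY^k$ therefore satisfies $Y_T=X$ and
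\begin{equation}\label{eq:env}
0<L_t\le Y_t\le\Psi_t(Y_t)\le N_t.
\end{equation}

\emph{Step 2: The halving inequality.}
For an integer $\ell>N_0+1/L_0$ let
\[
\tau=\tau_\ell=T\wedge\inf\{t:N_t+1/L_t+A_t+B_t\ge\ell\}.
\]
Almost surely, $\tau_\ell=T$ for all large $\ell$. On $[0,\tau]$ we have $1/\ell\le Y^k\le\ell$, and so
\begin{equation}\label{eq:loc}
0\le g_k(Y^k,Z^k)\le a+\frac\mu8|Z^k|^2,\qquad\text{where }a=\ell^2(\alpha+\beta),\quad\mu=8\delta\ell.
\end{equation}
Note that $\int_0^\tau a\,dt\le\ell^3$. For $n\le k$ define the finite numbers
\[
I_{n,k}=\E\int_0^\tau e^{\mu(Y^k-Y^n)}|Z^k-Z^n|^2dt.
\]
Let $\phi(x)=e^{\mu x}-1-\mu x$; both $\phi$ and $\phi'$ are nonnegative and increasing on $[0,\infty)$. Apply It\^o's formula to $\phi(D)$, where $D=Y^k-Y^n\ge0$. The stochastic integral is a martingale because $D$ is bounded. Dropping $\phi(D_0)\ge0$ and $g_n\ge0$ and using \eqref{eq:loc}, we find
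\[
\frac{\mu^2}{2}I_{n,k}\le\E[\phi(D_\tau)]+\E\int_0^\tau\phi'(D)\Big(a+\frac\mu8|Z^k|^2\Big)dt.
\]
Now take a third index $j\le n$ and use $|Z^k|^2\le2|Z^k-Z^j|^2+2|Z^j|^2$. In the term with $|Z^k-Z^j|^2$, bound $\phi'(D)$ by $\mu e^{\mu(Y^k-Y^j)}$. In the other terms, bound $D$ by $Y-Y^n$. This gives
\begin{equation}\label{eq:half}
I_{n,k}\le\tfrac12I_{j,k}+\varepsilon_{j,n},\qquad j\le n\le k,
\end{equation}
where
\[
\varepsilon_{j,n}=\frac{2}{\mu^2}\,\E\Big[\phi(Y_\tau-Y^n_\tau)+\int_0^\tau\phi'(Y-Y^n)\Big(a+\frac\mu4|Z^j|^2\Big)dt\Big].
\]
Each $\varepsilon_{j,n}$ is finite. For fixed $j$, it tends to $0$ as $n\to\infty$ by dominated convergence.

Put $I_n=\sup_{k\ge n}I_{n,k}$. The choice $j=n$ in \eqref{eq:half} shows that $I_n\le2\varepsilon_{n,n}<\infty$. Letting $n\to\infty$ with $j$ fixed shows that $I:=\limsup_nI_n\le I_j/2$ for every $j$. Thus $I$ is finite and $I\le I/2$, so $I=0$. Hence $(Z^k\one_{[0,\tau]})_k$ is Cauchy in $\Ms^2$.

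\emph{Step 3: Passage to the limit.}
The limits for different $\ell$ are consistent, so they define a predictable $Z$ with $\int_0^T|Z|^2dt<\infty$ a.s. On $[0,\tau]$, the drifts $g_k(Y^k,Z^k)$ converge to $g(Y,Z)$ in $d\Prob\times dt$-measure. They are uniformly integrable by \eqref{eq:loc}, so they converge in $L^1$. Therefore both integrals in
\[
Y^k_t=Y^k_0-\int_0^tg_k(Y^k,Z^k)\,ds+\int_0^tZ^k\,dW
\]
converge in probability, uniformly on $[0,\tau]$. It follows that $Y$ is continuous and $dY=-g(Y,Z)\,dt+Z\,dW$ on each $[0,\tau_\ell]$, hence on $[0,T]$.

By \eqref{eq:env}, this solution is positive and tame, and $\E[Y_t^{\kappa_t}]\le N_0$. Each $g_k$ is nondecreasing in $g$, hence so is $Y$; and $h$ itself satisfies (G). Finally, if $\Psi_T(X)\in L^p$, then $N\in\Hs^p$ by Doob's inequality. Since $Y_t^m\vee Y_t^{\kappa_t}\le N_t$, the moments of $Y$ follow. Lemma~\ref{lem:Z} then gives $Z\in\Ms^{pm}$.
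\end{proof}

\subsection{Uniqueness}

\begin{theorem}\label{th:un}
Assume (G), (I) and (C). Then \eqref{eq:bsde} has exactly one tame solution. It is the smallest positive solution, and the only solution with $0<Y\le Y^h$.
\end{theorem}

This follows from a quantitative comparison principle, which will also give stability.

\begin{proposition}\label{prop:tail}
Let $g,g'$ satisfy (G) and let $X$ satisfy (I). Let $(Y,Z)$ be a tame solution for $(X,g)$ and $(Y',Z')$ any positive solution for $(X',g')$. Suppose that either
\[
g\text{ is convex and }\Delta=(g-g')^+(Y',Z'),\quad\text{or}\quad g'\text{ is convex and }\Delta=(g-g')^+(Y,Z).
\]
For $\lambda\in(0,1)$ let $E_\lambda=\{X-X'>\lambda\}\cup\{\int_0^T\Delta\,dt>\lambda\}$. Then for every $\varepsilon>0$,
\begin{equation}\label{eq:tail}
\Prob\Big(\sup_{t\le T}(Y_t-Y'_t)>\varepsilon\Big)\le\Prob(E_\lambda)+\frac\lambda\varepsilon\,\E\Big[\big((2e)^{\kappa_T}+(e/\lambda)^{\kappa_T}\one_{E_\lambda}\big)\Psi_T(X)\Big].
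\end{equation}
In particular, if $X\le X'$ and $\Delta=0$, then $Y\le Y'$.
\end{proposition}

\begin{proof}
Define $(U,V)$ by $(Y,Z)=\lambda(U,V)+(1-\lambda)(Y',Z')$. Since $Y'>0$,
\[
Y-Y'\le\lambda U\le Y.
\]
We have $dU=-G\,dt+V\,dW$ with $\lambda G=g(Y,Z)-(1-\lambda)g'(Y',Z')$. On $\{U>1\}$, convexity gives $\lambda G\le\lambda g(U,V)+\Delta$ in the first case and $\lambda G\le\lambda g'(U,V)+\Delta$ in the second. In both cases $G\le h(U,V)+U\Delta/\lambda$ there. The process $\Delta$ is bounded by $h(Y',Z')$ or by $h(Y,Z)$, so it is a.s.\ integrable in time. Lemma~\ref{lem:sub}, with $\alpha+\Delta/\lambda$ in place of $\alpha$, shows that
\[
S_t=\Psi_t(U_t)\exp\Big(\frac1\lambda\int_0^t\kappa_s\Delta_s\,ds\Big)
\]
is a local submartingale.

Let $\sigma=T\wedge\inf\{t:\int_0^t\Delta\,ds>\lambda\}$. For $t\le\sigma$ the exponential factor is at most $e^{\kappa_t}$. By $U\le Y/\lambda$, \eqref{eq:psi} and \eqref{eq:apriori},
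\begin{equation}\label{eq:dom}
S_t\le(e/\lambda)^{\kappa_t}\Psi_t(Y_t)\le\E\big[(e/\lambda)^{\kappa_T}\Psi_T(X)\mid\F_t\big],\qquad t\le\sigma.
\end{equation}
So, by (I), $S$ stopped at $\sigma$ is of class (D) and is a submartingale.

The complement of $E_\lambda$ is $\{\sigma=T\}\cap\{X-X'\le\lambda\}$, which belongs to $\F_\sigma$. On this event,
\[
U_T=X+\frac{1-\lambda}{\lambda}(X-X')\le2(X\vee1),\qquad\text{so}\qquad S_\sigma\le(2e)^{\kappa_T}\Psi_T(X).
\]
Using \eqref{eq:dom} on $E_\lambda$, we see that $\E[S_\sigma]$ is at most the expectation in \eqref{eq:tail}. Since $Y-Y'\le\lambda S$, Doob's maximal inequality
\[
\Prob\Big(\sup_{t\le\sigma}S_t>\varepsilon/\lambda\Big)\le\frac\lambda\varepsilon\,\E[S_\sigma]
\]
proves \eqref{eq:tail}. If $X\le X'$ and $\Delta=0$, every $E_\lambda$ is null, and we let $\lambda\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:un}]
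By Proposition~\ref{prop:tail} with $(X',g')=(X,g)$, a tame solution lies below every positive solution. So any two tame solutions have the same $Y$, and hence the same martingale part and the same $Z$. Every solution with $0<Y\le Y^h$ is tame, because $Y^h$ is.
\end{proof}

\subsection{Stability}

\begin{theorem}\label{th:st}
Let $g$ and all $g^n$ satisfy (G) and (C). Let $X,X^n>0$ be such that $\bar X=X\vee\sup_nX^n$ satisfies (I). Denote the corresponding tame solutions by $(Y,Z)$ and $(Y^n,Z^n)$. Suppose that
\begin{equation}\label{eq:conv}
|X^n-X|+\int_0^T|g^n-g|(t,Y_t,Z_t)\,dt\longrightarrow0\quad\text{in probability.}
\end{equation}
Then $\sup_t|Y^n_t-Y_t|\to0$ in probability. If $\Psi_T(\bar X)\in L^p$ for some $p>1$, then $(Y^n,Z^n)\to(Y,Z)$ in $\Hs^{pm}\times\Ms^{pm}$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:tail} to the ordered pairs $(Y^n,Y)$ and $(Y,Y^n)$, each time using the convexity of $g^n$. In both applications $\Delta\le|g^n-g|(Y,Z)$, so $\Prob(E_\lambda)\to0$ as $n\to\infty$ for fixed $\lambda$. Bounding the terminal values in \eqref{eq:tail} by $\bar X$ and using dominated convergence, we get
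\[
\limsup_{n\to\infty}\Prob\Big(\sup_{t\le T}|Y^n_t-Y_t|>\varepsilon\Big)\le\frac{2\lambda}{\varepsilon}\,\E\big[(2e)^{\kappa_T}\Psi_T(\bar X)\big].
\]
Now let $\lambda\downarrow0$.

Suppose that $\Psi_T(\bar X)\in L^p$. By \eqref{eq:apriori}, all the solutions are bounded by $\sup_t\E[\Psi_T(\bar X)\mid\F_t]^{1/m}$, which is in $L^{pm}$. Hence $Y^n\to Y$ in $\Hs^{pm}$. By the second part of Lemma~\ref{lem:Z}, the integrals $\int_0^Tg^n(Y^n,Z^n)\,dt$ and $\int_0^Tg(Y,Z)\,dt$ are bounded in $L^{pm}$. The first part, applied to $Y^n-Y$, then gives $Z^n\to Z$ in $\Ms^{pm}$.
\end{proof}

\subsection{The original hypotheses}\label{sec:orig}

It remains to translate these results into the setting of \cite{LRZ}. Let $g$ be predictable and continuous in $(y,z)$, and let it satisfy \eqref{eq:lnq} with $\gamma\ge0$ predictable. This covers the variant with a linear term $\gamma_t\cdot z$ as well. For $\eta>0$, Young's inequality gives
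\[
\gamma|z|\le\frac{\gamma^2}{4m\eta}\,y+m\eta\,\frac{|z|^2}{y}.
\]
So both $g$ and its majorant in \eqref{eq:lnq} satisfy (G) with
\[
\tilde\alpha=\alpha+\frac{\gamma^2}{4m\eta},\qquad\tilde\delta=\delta+m\eta,\qquad\tilde m=(1+2\eta)m,
\]
and the same $\beta$. We write $\tilde\kappa,\tilde\Psi$ for the associated objects, and $Y^h$ now denotes the solution constructed for the majorant. When $\gamma=0$ we allow $\eta=0$ and omit the terms containing $\gamma$. Put $b=\|B_T\|_\infty\in[0,\infty]$ and
\[
\Lambda=(1+X^m)\exp\Big(mA_T+B_T+\frac1{4\eta}\int_0^T\gamma_t^2\,dt\Big).
\]

\begin{corollary}[Corrected form of {\cite[Theorem~5]{LRZ}}]\label{cor:ex}
Let $X>0$.
\begin{itemize}
\item[(i)] If $\gamma=0$ and $\E[\Lambda^{e^{B_T}}]<\infty$, then \eqref{eq:bsde} has a solution with $0<Y\le Y^h$ and $\sup_t\E[Y_t^{me^{B_t}}]<\infty$.
\item[(ii)] If $p>1+2\eta$ and $\E[\Lambda^{p(e^{B_T}+1)}]<\infty$, then \eqref{eq:bsde} has a solution with $0<Y\le Y^h$,
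\[
\E\Big[\sup_{t\le T}Y_t^{re^{B_t}}\Big]<\infty\quad\text{and}\quad Z\in\Ms^r,\qquad\text{where }r=pm(1+e^{-b}).
\]
\end{itemize}
\end{corollary}

\begin{proof}
Take $\eta=0$ in (i). For $c\ge1$ we have
\[
c^{\tilde\kappa_T}\tilde\Psi_T(X)\le\big(c^me^{-B_T}\Lambda\big)^{(1+2\eta)e^{B_T}}\le C_c\,\Lambda^{(1+2\eta)e^{B_T}},
\]
because $x\mapsto(c^m/x)^x$ is bounded on $[1,\infty)$. So (I) holds in both cases. In case (ii), $r/\tilde m>1$ and $\tilde\Psi_T(X)^{r/\tilde m}\le\Lambda^{p(e^{B_T}+1)}$. Apply Theorem~\ref{th:ex}.
\end{proof}

The moment conditions in (H2), (H2)$'$ and (H2)$''$ of \cite{LRZ} are those above with $A_T$ in place of $mA_T$. If $A_T$ is bounded, the same proof works under the printed conditions, since the extra constant can be merged with $c^m$. The further conditions imposed there on $\alpha,\beta,\gamma$ are not needed. The conclusion $Z\in\Ms^2$ holds whenever $r\ge2$.

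\begin{corollary}[Corrected form of {\cite[Theorems~11 and~14]{LRZ}}]\label{cor:un}
Let $\alpha,\beta,\gamma$ be bounded, let $R>me^b$, and put $r=Re^{-b}$.
\begin{itemize}
\item[(i)] If $g$ is convex and satisfies \eqref{eq:lnq}, and $0<X\in L^R$, then \eqref{eq:bsde} has exactly one positive solution with $Y\in\Hs^r$. It satisfies $Y\le Y^h$, $\E[\sup_tY_t^{re^{B_t}}]<\infty$ and $Z\in\Ms^r$. Moreover $Y^h\in\Hs^r$.
\item[(ii)] If the $(X^n,g^n)$ are also as in (i), $\sup_nX^n\in L^R$ and \eqref{eq:conv} holds, then $(Y^n,Z^n)\to(Y,Z)$ in $\Hs^r\times\Ms^r$.
\end{itemize}
\end{corollary}

\begin{proof}
A finite convex function on $\R_+\times\R^d$ is continuous. Choose $\eta>0$ with $\tilde m<r$. Then $\tilde\Psi_T(y)\le C(y\vee1)^{\tilde me^b}$, so (I) holds and $\tilde\Psi_T(X)\in L^{r/\tilde m}$; the same is true of $\bar X$ in (ii). Theorems~\ref{th:ex}, \ref{th:un} and~\ref{th:st} give all the claims once we know that every positive solution with $Y\in\Hs^r$ is tame.

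To see this, divide $[0,T]$ into finitely many intervals $[s,u]$ on which $\tilde me^{B_u-B_s}\le r$. On such an interval, let $\Phi$ be defined like $\tilde\Psi$ but with all time integrals starting at $s$. Then $\Phi_t(Y_t)\le C(1+\sup Y^r)$, so $\Phi_t(Y_t)$ is a submartingale on $[s,u]$ by Lemma~\ref{lem:sub}. Now $\tilde\Psi_t$ equals $\Phi_t^{\,e^{B_s}}$ times a positive $\F_s$-measurable factor. Jensen's inequality therefore gives $\tilde\Psi_t(Y_t)\le\E[\tilde\Psi_u(Y_u)\mid\F_t]$ for $t\in[s,u]$. Chaining these bounds yields \eqref{eq:apriori} for $\tilde\Psi$, so $Y$ is tame.
\end{proof}

\begin{remark}
In \cite[Theorems~11 and~14]{LRZ}, $R=pm(e^{b'}+1)$ with $b'\ge b$ and $p>\max\{1,2/m\}$. Then $r>pm>2$, so $Z\in\Ms^2$ as stated there. Uniqueness in $\Hs^r$ contains uniqueness in $\Hs^R$ and uniqueness among solutions with $0<Y\le Y^h$. The stated convergence in $\Ms^{2p}$ holds whenever $r\ge2p$, for instance if $\delta\ge1/2$. For $\beta=0$, both corollaries give all the printed exponents.
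\end{remark}

\section{Two-Driver BSDEs}\label{sec:two}

We finally consider
\begin{equation}\label{eq:two}
Y_t=X+\int_t^Tg_1(s,Y_s,Z_s)\,ds-\int_t^Tg_2(s,Y_s,Z_s)\,dW_s
\end{equation}
under the assumptions of \cite[Section~4]{LRZ}. Both drivers are predictable. The first is continuous in $(y,z)$, with
\[
0\le g_1\le y\big(\alpha+\beta|\ln y|+\gamma|z|+\delta|z|^2\big).
\]
The second satisfies $|g_2|\ge Ky|z|$ for some $K>0$ and is a continuous bijection of $\R^d$ in $z$, with inverse $g_2^{-1}(t,y,v)$ continuous in $(y,v)$. Geometric BSDEs are the case $g_2=yz$.

We use the substitution $V=g_2(Y,Z)$ of \cite{PP90,LRZ}. The inverse is predictable, since for compact $F$ the set $\{g_2^{-1}(t,y,v)\in F\}$ equals $\{\inf_{z\in F}|g_2(t,y,z)-v|=0\}$. It satisfies $|g_2^{-1}(t,y,v)|\le|v|/(Ky)$. Hence positive solutions $(Y,Z)$ of \eqref{eq:two} correspond one-to-one to positive solutions $(Y,V)$ of \eqref{eq:bsde} with driver
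\[
g(t,y,v)=g_1\big(t,y,g_2^{-1}(t,y,v)\big).
\]
This driver satisfies \eqref{eq:lnq} with $\gamma/K$ and $\delta/K^2$ in place of $\gamma$ and $\delta$. So the existence, uniqueness and stability results of Section~\ref{sec:main} apply to $(Y,V)$, and only $Z$ needs a further argument.

\begin{proposition}
\begin{itemize}
\item[(i)] If $\E[\ln^-X]<\infty$, then every positive solution of \eqref{eq:two} has $Z\in\Ms^2$.
\item[(ii)] Let $(Y^n,Z^n)$ and $(Y,Z)$ be positive solutions for $(X^n,g_1^n,g_2^n)$ and $(X,g_1,g_2)$, with a common $K$ and with $X^n,X\ge\varepsilon>0$. Suppose that $(g_2^n)^{-1}\to g_2^{-1}$ pointwise and that
\[
|(g_2^n)^{-1}(t,y,v)-(g_2^n)^{-1}(t,y',v')|\le C|v/y-v'/y'|.
\]
If $(Y^n,V^n)\to(Y,V)$ in $\Hs^r\times\Ms^r$, then $Z^n\to Z$ in $\Ms^r$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $g_1\ge0$, $Y$ is a positive supermartingale. Thus $Y_\sigma\ge\E[X\mid\F_\sigma]$ for every stopping time $\sigma\le T$.

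(i) Let $\sigma$ be such that $\int_0^\sigma|V/Y|^2dt$ is bounded. It\^o's formula for $\ln Y$ and Jensen's inequality give
\[
\frac12\,\E\int_0^\sigma|V/Y|^2dt\le\ln Y_0-\E[\ln Y_\sigma]\le\ln Y_0-\E[\ln X].
\]
Let $\sigma\uparrow T$ and use $K|Z|\le|V/Y|$.

(ii) We have $Y^n,Y\ge\varepsilon$, and so
\[
|Z^n-Z|\le\frac C\varepsilon|V^n-V|+C|V|\Big|\frac1{Y^n}-\frac1Y\Big|+\big|(g_2^n)^{-1}(Y,V)-g_2^{-1}(Y,V)\big|.
\]
The last two terms tend to $0$ in measure and are bounded by a constant multiple of $|V|$. Dominated convergence completes the proof.
\end{proof}

\appendix
\section{Why the Corrections Are Necessary}\label{app}

\begin{example}[The factor $m$]
Let $X=1$ and $g=\alpha_ty+\delta|z|^2/y$, with $\alpha_t=1+(2/T)\,\zeta\,\one_{\{t>T/2\}}$. Here $\zeta$ is $\F_{T/2}$-measurable and exponentially distributed with rate $m$. For any positive solution, It\^o's formula shows that $Y_t^me^{mA_t}$ is a positive local martingale. Hence $\E[e^{mA_T}]\le Y_0^m<\infty$. This is impossible, because $A_T=T+\zeta$. So there is no positive solution.

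Yet $g$ satisfies \eqref{eq:lnq} for any positive constants $\beta,\gamma$. The printed hypotheses (H2), (H2)$'$ and (H2)$''$ of \cite{LRZ} all hold if $\delta$ is so large that $p(e^{\beta T}+1)<m$.
\end{example}

\begin{example}[The exponents]
Let $\beta>0$ be constant and $g=\beta y\ln^+y$. This driver is convex and satisfies (G) for all constants $\alpha\ge0$ and $\delta>0$. Put $\rho_t=e^{-\beta(T-t)}$. For any positive solution, the drift of $Y_t^{\rho_t}$ is
\[
\rho Y^{\rho}\Big(\beta(\ln Y-\ln^+Y)-\frac{1-\rho}{2}\,|Z/Y|^2\Big)\le0.
\]
So $Y_t^{\rho_t}$ is a positive supermartingale. Fix $s\in(0,T)$ and $R>1$, and choose an $\F_s$-measurable $X\ge1$ that lies in $L^R$ but in no $L^{R'}$ with $R'>R$. Then $Y_s\ge X^{1/\rho_s}$. Since $Y\le Y_0+\int_0^\cdot Z\,dW$, we conclude with BDG that
\[
Y_s\notin L^q\quad\text{and}\quad Z\notin\Ms^q\qquad\text{for every }q>Re^{-\beta(T-s)}.
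\]

In each of \cite[Theorems~5 and~11]{LRZ}, the hypothesis on $X$ now reads $X\in L^R$ for a certain $R$, and the conclusion implies $Y_s\in L^R$. That conclusion fails. The claim $Z\in\Ms^2$ in \cite[Theorem~5]{LRZ} fails too, for small $s$, when $pm(1+e^{-\beta T})<2$. Taking $X^n=X\wedge n$ and $g^n=g$ gives bounded $Y^n$, and $Z^n$ in every $\Ms^q$. So the convergence in \cite[Theorem~14]{LRZ} cannot hold with any exponent above $Re^{-\beta(T-s)}$.

Finally, $Re^{-\beta(T-s)}=re^{B_s}$ for $r=Re^{-\beta T}$. Thus the exponent for $Y_s$ in Corollaries~\ref{cor:ex}(ii) and~\ref{cor:un} is optimal. As $s$ can be arbitrarily small, so is the exponent $r$ in $\Hs^r\times\Ms^r$.
\end{example}

\end{document}
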